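\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\<{\langle}
\def\>{\rangle}
\def\G{\Gamma}
\def\e{\varepsilon}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\tH{\widetilde{H}}
\def\out{\operatorname{out}}
\newenvironment{pfof}[1]{\par\medskip\noindent{\em Proof of #1.}}{\hfill$\square$\par\medskip}

\begin{document}

\begin{abstract}
We prove that a one-relator product of coherent torsion-free groups is coherent whenever the relator is a proper power. This removes local indicability from a theorem of Howie and Short, for every relator and every exponent $n\ge2$. For arbitrary torsion-free factors, we show that finitely generated subgroups meet the factors in finitely generated subgroups, and are finitely presented relative to these intersections.
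\end{abstract}

\title[one-relator products of torsion-free groups]{Coherence and one-relator products of torsion-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A group is {\em coherent} if all of its finitely generated subgroups are finitely presented. Louder and Wilton \cite{LW2} and Wise \cite{Wi} established this property for one-relator groups with torsion, and Jaikin-Zapirain and Linton \cite{JL} later did so for all one-relator groups. Both theorems have been carried over to one-relator products of coherent locally indicable groups, the first by Howie and Short \cite{HS} and the second by Jaikin-Zapirain, Linton and S\'anchez-Peralta \cite{JLS}. Mart\'\i nez-Pedroza and Wise \cite[Theorem 1.7]{MW} allow arbitrary coherent factors, but need a relator $S^n$ with $n$ more than three times the length of $S$.

Local indicability serves in \cite{HS,JLS} to supply a left ordering or a division ring, and other parts of the theory have recently been extended to left-orderable factors \cite{CL,GMW}. We show that the theorem of Howie and Short needs no such structure.

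\begin{thmA}\label{main}
Suppose that the groups $G_\lambda$, $\lambda\in\Lambda$, are coherent and torsion-free. Then
$$G:=\frac{*_\lambda G_\lambda}{\<\<S^n\>\>}$$
is coherent for every cyclically reduced word $S$ of length at least $2$ and every $n\ge2$.
\end{thmA}

For example, the factors may be any torsion-free virtually polycyclic groups, or any torsion-free $3$-manifold groups \cite{Sc}. Many of these are not left-orderable.

Theorem \ref{main} follows from a result in which the factors need not be coherent. (They embed in $G$, by Proposition \ref{FHS}.)

\begin{thmA}\label{relative}
Let $A$ and $B$ be torsion-free groups, let $S\in A*B$ be cyclically reduced of length at least $2$, and let $n\ge2$. Let $H$ be a finitely generated subgroup of $G:=(A*B)/\<\<S^n\>\>$. Then:
\begin{enumerate}
\item only finitely many double cosets $HgA$ have $H\cap gAg^{-1}\ne1$, and likewise for $B$;
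\item all these intersections are finitely generated;
\item $H$ is obtained, by imposing finitely many relations, from the free product of a finitely generated free group and one such intersection for each double coset.
\end{enumerate}
\end{thmA}

For locally indicable factors, part (2) is proved in \cite{JLS} when the relator is not a proper power, and is conjectured there for proper powers. That paper also asks for conditions under which (1) holds.

Our main tool is an inequality for the Bass--Serre tree $T$ of $\G:=A*B$. Fix a cyclically reduced word $w$ of length $\ell\ge2$ which is not a proper power. A {\em line} is a translate of the axis of $w$. A set of lines is {\em full} if no edge of $T$ lies on exactly one of them. We write $J_L$ for the stabiliser of a line $L$ in a subgroup $J$ of $\G$.

\begin{thmA}\label{cycles}
There is a constant $\e>0$, depending only on $\ell$, with the following property. Let $A,B$ be torsion-free, let $J<\G$ be finitely generated of Kurosh rank $\rho$, and let $\cL$ be a non-empty, full, $J$-invariant set of lines with $J_L\ne1$ for all $L\in\cL$. Then
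$$\sum_{L\in J\backslash\cL}[\G_L:J_L]\le(2-\e)(\rho-1).$$
\end{thmA}

In free groups the corresponding inequality holds with constant $1$, by work of Louder and Wilton \cite{LW1}; see also Helfer and Wise \cite{HW}. The constant $2$ would suffice for Theorem \ref{main} when $n\ge3$. The gain of $\e$ is what settles the case $n=2$.

As in \cite{HW,LW1,HS}, we order the positions in $w$ and study the least position over each edge. Our ordering comes from a height function under which, at each height, only the positive powers of one letter ascend. Thus the only invariant orderings we use are those of infinite cyclic groups. Assigning successive letters to successive heights was suggested by the actions on the line built by Chen and Lodha \cite{CL} for left-orderable factors. Our maps do not form an action and satisfy only a one-sided inequality, which accounts for the constant $2$. Torsion-freeness also excludes certain cyclic configurations in the work of Ivanov and Klyachko \cite{IK} on commutator length. The plan of deducing coherence from a bound on the number of relators comes from \cite{LW2,LW3,Wi}.

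\medskip\noindent{\bf Remarks.}
Torsion-freeness cannot be omitted from Theorem \ref{main}: for each $n$ with $2\le n\le5$, it fails for the factors $\Z/2$ and $\Z/3$ (Proposition \ref{torsion}). Our method says nothing about the case $n=1$.

\medskip
In \S\ref{prelim} we introduce the graphs to which the inequality applies and record a lemma on folds. In \S\ref{order} we construct the orderings and obtain the constant $2$, which is improved in \S\ref{tech} to give Theorem \ref{cycles}. Theorems \ref{main} and \ref{relative} are proved in \S\ref{proofs}. Factors with torsion are discussed in \S\ref{tors}.

\section{Some preliminary material}\label{prelim}

Until \S\ref{tors}, the groups $A$ and $B$ are torsion-free and $w=a_0a_1\cdots a_{\ell-1}$ is not a proper power. Here $\ell$ is even, and $a_p$ is a non-trivial element of $A$ for even $p$ and of $B$ for odd $p$. The indices are read modulo $\ell$ and are called {\em positions}. The sequence $a_p,\dots,a_{p+\ell-1}$ determines the position $p$.

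\medskip\noindent{\bf Definition.}
A {\em $w$-graph} is a finite graph $\Theta$ without isolated vertices, each edge of which joins a vertex of type $A$ to one of type $B$, together with finitely many closed edge-paths called {\em circuits}. A passage of a circuit over an edge is a {\em strand}. Each strand is labelled by a position. A strand in position $p$ runs towards a vertex whose type is the factor containing $a_p$, and is followed in its circuit by a strand in position $p+1$. Some vertices are designated {\em regular}, and the others {\em singular}. We impose two conditions.
\begin{itemize}
\item[(W1)] Every edge carries at least two strands, and the strands on any one edge have distinct positions.
\item[(W2)] At a regular vertex $v$, each incident edge $e$ has a label $\xi(e)$ in the factor given by the type of $v$. If a circuit arrives at $v$ along $e$ in position $p$ and leaves along $e'$, then $a_p=\xi(e)^{-1}\xi(e')$.
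\end{itemize}
The $w$-graph is {\em folded} if the labels at each regular vertex are distinct. Let $M(\Theta)$ be the number of strands in any given position, and put
$$\kappa(\Theta):=\#\{\text{edges}\}-\#\{\text{regular vertices}\}.$$

Two strands on an edge run in the same direction if and only if their positions have the same parity. A circuit never leaves a regular vertex by the edge along which it arrived.

\medskip
Folded $w$-graphs arise from subgroups as follows. The edges of $T$ are the elements $g\in\G$, with $g$ joining $gA$ to $gB$. Give the edge $w^ia_0\cdots a_{p-1}$ of the axis of $w$ the position $p$. Since $\G$ is torsion-free and acts freely on edges, the stabiliser of a line $L$ is generated by a conjugate $w_L$ of $w$. So positions are well defined along every line, and each edge lies on exactly one line in each position.

If $J<\G$ then $J\backslash T$ is a graph of groups with trivial edge groups. Call a vertex regular if its group is trivial. At a regular vertex, choose a lift $gA$ (or $gB$) and give the image of the edge $ga$ the label $a$. A line $L$ with $J_L\ne1$ projects to a circuit with $[\G_L:J_L]$ strands in each position. The strands on an edge correspond to the lines through a lift of it. Hence a full $J$-invariant set of such lines, with finitely many orbits, projects to a folded $w$-graph.

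If $J$ is finitely generated, then some finite connected subgraph $\Theta$ of $J\backslash T$ carries $J$ and contains all these circuits. It gives a decomposition $J=F*J_1*\cdots*J_s$, where $F$ is free of rank $b$ and the $J_i$ are the non-trivial vertex groups. The {\em Kurosh rank} of $J$ is $b+s$, and
\begin{equation}\label{kurosh}
\kappa(\Theta)=b+s-1.
\end{equation}
If $\Theta'$ is a non-empty subgraph of a finite connected graph $\Theta''$, then the vertices outside $\Theta'$ can be matched with distinct edges outside $\Theta'$. Therefore
\begin{equation}\label{mono}
\kappa(\Theta')\le\kappa(\Theta'').
\end{equation}

We shall also need a standard consequence of Stallings' folding technique \cite{St}.

\begin{lem}\label{fold}
Let $K$ act cocompactly on a tree, without inversions and with trivial edge stabilisers. Let $m$ be the number of orbits of vertices with non-trivial stabiliser, and $b$ the first Betti number of the quotient graph. Let $K',m',b'$ be similar data. Suppose that an epimorphism $\phi:K\to K'$ embeds each vertex stabiliser in a vertex stabiliser. Then $b'\le b$ and $m'+b'\le m+b$. If both are equalities, then $\phi$ is an isomorphism, and maps non-trivial vertex stabilisers onto vertex stabilisers.
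\end{lem}

\begin{proof}
We may assume that the second tree has an edge. After subdivision, $\phi$ is realised by an equivariant map taking edges to edges. If two edges at a vertex have the same image, then they lie in different orbits. Fold them in the quotient graph of groups, and replace the group of the resulting vertex by its image in $K'$.

If the far endpoints of the two edges lie in the same orbit, then $b$ drops by $1$ and $m$ rises by at most $1$. If they lie in different orbits and both have non-trivial stabiliser, then $m$ drops by $1$ and $b$ is unchanged. In the remaining case, neither the group nor its non-trivial vertex stabilisers change.

Each fold reduces the number of orbits of edges, so we eventually reach an embedding of trees. At that stage the map of groups is an isomorphism. The image is an invariant subtree, which has the same numbers $m',b'$ as the whole tree.
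\end{proof}

\section{Orderings of the positions}\label{order}

Fix a position $t$. For $i\ge0$, let $P_i$ be the set of positive powers of $a_{t+i}$. This set is closed under multiplication and does not contain $1$. For $1\ne a\in A\cup B$, define a map $g_a$ from $\N=\{0,1,2,\dots\}$ to itself by
$$g_a(x):=\begin{cases}x-1&\text{if }x\ge1\text{ and }a\in P_{x-1},\\ x+1&\text{otherwise.}\end{cases}$$
Let $g_1$ be the identity. Each of these maps is non-decreasing on each parity class.

The composite $g_{a_t}\circ g_{a_{t+1}}\circ\cdots\circ g_{a_{t+\ell-1}}$ takes $\ell$ to $0$, so by monotonicity it takes $0$ to $0$. Hence there is a function $h:\Z/\ell\to\N$ with
$$h(t)=0,\qquad h(p)=g_{a_p}(h(p+1))\quad\text{for all }p.$$
We call $h(p)$ the {\em height} of $p$. Note that $h(p)\equiv p-t$ modulo $2$.

For each $x\in\N$, choose total orderings $\prec_x$ of the sets $A$ and $B$ such that
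\begin{equation}\label{coset}
ab\prec_x a\quad\text{if $x\ge1$, $b\in P_{x-1}$, and $a$ is in the same factor as $b$.}
\end{equation}
This can be done coset by coset, since $a_{t+x-1}$ has infinite order. There is no restriction on $\prec_0$.

Now order the positions $p$ by comparing the sequences
$$h(p),\ h(p+1),\ a_p,\ h(p+2),\ a_{p+1},\ h(p+3),\ a_{p+2},\ \dots$$
lexicographically, where the entries $a_{p+i}$ are compared using $\prec_{h(p+i+1)}$. As $w$ is not a proper power, this gives a total ordering $\lhd$. We call it an {\em admissible ordering based at $t$}.

For $c\in A\cup B$ and a position $r$, put
$$[c,r]:=\big(g_c(h(r)),\ h(r),\ c,\ r\big).$$
We compare such quadruples only when the elements lie in the same factor and the positions have the same parity. We do so lexicographically, using $\prec_{h(r)}$ and $\lhd$ for the last two entries, and again write $\lhd$. For positions of the same parity, the definitions give
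\begin{equation}\label{shift}
p\lhd p'\iff[a_p,p+1]\lhd[a_{p'},p'+1],\qquad r\lhd r'\iff[c,r]\lhd[c,r'].
\end{equation}

The next lemma is our substitute for an invariant ordering.

\begin{lem}\label{twostep}
Let $a\ne1$ and $b$ lie in the same factor, and let $r,r'$ be positions of the same parity. If $g_b(h(r'))<h(r)$, then $[ab,r']\lhd[a,r]$.
\end{lem}

\begin{proof}
Put $x=h(r)$ and $y=h(r')$. Then $y\le g_b(y)+1\le x$. If $y<x$ then $y\le x-2$, so
$$g_{ab}(y)\le y+1\le x-1\le g_a(x).$$
Should the first entries of the quadruples agree, the second entries give the result.

If $y=x$ then $b\in P_{x-1}$. Either $g_a(x)=x+1$, or else $a$ and hence $ab$ lie in $P_{x-1}$. In both cases $g_{ab}(x)\le g_a(x)$, and (\ref{coset}) completes the proof.
\end{proof}

Let $\Theta$ be a $w$-graph and fix an admissible ordering. The {\em leader} of an edge is its strand of least position with respect to $\lhd$. The {\em height} of the edge is the height of its leader, and any strand of that height on the edge is called {\em minimal}. Orient each edge in the direction of its leader. By parity, minimal strands run with the orientation, and strands running against it are strictly higher than the leader. Let $\out(v)$ be the number of edges oriented away from the vertex $v$.

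\begin{lem}\label{local}
Let $v$ be a regular vertex. Then $\out(v)\ge1$. Suppose that $\out(v)=1$. If a strand starting at $v$ is a leader (resp.\ is minimal), then the preceding strand of its circuit is a leader (resp.\ is minimal).
\end{lem}

\begin{proof}
For an incoming edge $e$ at $v$, let $e^+$ be the edge along which its leader continues. Consider edges $e_1,\dots,e_{m+1}$ at $v$ such that $e_i$ is incoming and $e_i^+=e_{i+1}$ for $i\le m$. Let $p_i$ be the position of the leader of $e_i$, and put $c_i=\xi(e_i)^{-1}\xi(e_{m+1})$. We claim that
\begin{equation}\label{chain}
[c_i,p_m+1]\unlhd[a_{p_i},p_i+1]\qquad(1\le i\le m).
\end{equation}
For $i=m$ this is an equality. If it holds for $i+1$, then its first entries give
$$g_{c_{i+1}}(h(p_m+1))\le h(p_{i+1})<h(p_i+1).$$
The last inequality holds because the strand in position $p_i+1$ runs against the orientation of $e_{i+1}$. Since $c_i=a_{p_i}c_{i+1}$, Lemma \ref{twostep} gives (\ref{chain}) for $i$.

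If $e_{m+1}=e_1$ then $c_1=1$, and (\ref{chain}) gives $h(p_m+1)\le h(p_1)$. This is impossible, as the strand in position $p_m+1$ runs against the orientation of $e_1$. So iterating $e\mapsto e^+$ always leads to an outgoing edge. In particular $\out(v)\ge1$.

Now let $f$ be the only outgoing edge, and take a minimal strand on $f$, in position $r$. The preceding strand lies on an incoming edge $e_1$. Extend $e_1$ to a sequence as above with $e_{m+1}=f$. Then $a_{r-1}=c_1$ and $h(r)\le h(p_m+1)$, so (\ref{chain}) gives $h(r-1)\le h(p_1)$. Thus the preceding strand is minimal. If our strand is the leader of $f$, then $r\unlhd p_m+1$, and (\ref{shift}) and (\ref{chain}) give $r-1\unlhd p_1$. Thus the preceding strand is a leader.
\end{proof}

Define the {\em weight} $\omega(v)$ to be $\out(v)-1$ if $v$ is regular, and $\out(v)$ if $v$ is singular. The weights are non-negative and their sum is $\kappa(\Theta)$. A {\em source} is a vertex of positive weight. At a source we have $\out(v)\le2\omega(v)$, with equality only if $v$ is regular and $\out(v)=2$. Any other vertex with an outgoing edge is regular and has exactly one.

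A {\em birth} is a leader whose preceding strand is not a leader. Let $\beta(v)$ be the number of births starting at $v$. Then $\beta(v)\le\out(v)$, and $\beta(v)=0$ unless $v$ is a source, by Lemma \ref{local}. Hence
$$\sigma(v):=2\omega(v)-\beta(v)\ge0.$$

\begin{prop}\label{two}
For every $w$-graph and every admissible ordering,
$$0\le\sum_v\sigma(v)\le2\kappa(\Theta)-M(\Theta).$$
\end{prop}

\begin{proof}
By (W1), a strand in the least position is always a leader, and a strand in the greatest position never is. So along a circuit there is a birth between each occurrence of the greatest position and the next occurrence of the least. Hence there are at least $M(\Theta)$ births.
\end{proof}

\section{The main technical result}\label{tech}

\begin{thm}\label{strict}
There is a constant $\e>0$, depending only on $\ell$, such that every folded $w$-graph satisfies $M(\Theta)\le(2-\e)\kappa(\Theta)$.
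\end{thm}

Fix a folded $w$-graph, write $M,\kappa$ for its two invariants, and put $\Delta:=2\kappa-M\ge0$. We must bound $\kappa$ by a multiple of $\Delta$. We first show that all but $O(\Delta)$ edges are traversed in both directions. We then find many short paths, and show that most of them can be shortened further by changing the ordering.

An edge is {\em one-way} if all its strands run in the same direction. It then has that orientation for every admissible ordering.

\begin{lem}\label{oneway}
The number $u$ of one-way edges is at most $3\ell\cdot\ell!\,\Delta$.
\end{lem}

\begin{proof}
Call a vertex a {\em funnel} if it is regular and all circuits through it leave by the same edge. Let $v$ be a vertex which is not a funnel, and suppose that $u(v)\ge1$ one-way edges start at $v$. We claim that $u(v)\le3\sigma(v)$ for some admissible ordering. If $v$ is singular then $\sigma(v)\ge\out(v)\ge u(v)$. If $v$ is regular then $\sigma(v)\ge u(v)-2$, so it suffices to find an ordering with $\sigma(v)\ge1$.

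Let $f'$ be a one-way edge starting at $v$. Some strand leaves $v$ along an edge $f\ne f'$, say in position $t$. The element $d:=\xi(f)^{-1}\xi(f')$ is non-trivial, because $\Theta$ is folded. So we can choose an admissible ordering based at $t$ with $c\prec_0cd$ for all $c$ in the factor containing $d$. Both $f$ and $f'$ are outgoing at $v$. Suppose that $\sigma(v)=0$. Then they are the only outgoing edges, and the leader of $f$ is a birth.

Let $r$ be the position of this leader, so that $h(r)=0$ and $h(r-1)=1$. The preceding strand lies on an edge $e$ other than $f$ and $f'$, so $e$ is incoming. The leader of $e$ has a position $p\unlhd r-1$ of the same parity as $r-1$. Hence $h(p)=1$ and $h(p+1)=0$, and that leader continues along an outgoing edge. If this edge is $f'$, then $a_p=a_{r-1}d\succ_0a_{r-1}$, contradicting $p\unlhd r-1$. So it is $f$. Then $a_p=a_{r-1}$ and $r\unlhd p+1$, whence $p=r-1$ by (\ref{shift}). Thus the leader of $f$ is not a birth, and this contradiction proves the claim.

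There are at most $\ell!$ orderings of the positions, and $\sigma$ depends only on the ordering. So Proposition \ref{two} shows that at most $3\,\ell!\,\Delta$ one-way edges start at vertices which are not funnels.

At a funnel there is at least one edge besides the exit, and every such edge is one-way. So from a one-way edge we may travel backwards along one-way edges for as long as we meet funnels. We cannot pass $\ell$ funnels in this way, for then two strands on the last edge reached would be followed by the same $\ell$ letters, contrary to (W1). Since the forward route through funnels is unique, the bound follows.
\end{proof}

Put $\eta:=\Delta+u$. This number does not depend on any ordering.

Given an admissible ordering, choose integers $z<q<z+\ell$ such that $h(z)$ is the maximum of $h$, while $h(q)=0$ and $h(p)>0$ for $z\le p<q$. To {\em trace back} a minimal strand in a position $p$, where $z\le p\le q$, is to follow its circuit backwards until we reach either position $z$ or a strand that starts at a source. By Lemma \ref{local}, every strand met on the way is minimal, so the edges met are oriented along the circuit. If position $z$ is reached, then all the strands on that edge have height $h(z)$, so the edge is one-way.

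Every strand in position $q$ is minimal. Suppose that tracing one back ends before position $z$, on an edge $f$ starting at a source. Then we call $f$ {\em good}, and call the path from $f$ to the given strand the {\em stream} of $f$. The stream is determined by $f$: it is the oriented path which begins with $f$, has no source in its interior, and stops at the first edge of height $0$. So distinct strands give distinct good edges. At most $u$ strands trace back to position $z$, and hence there are at least $M-u$ good edges. If $\gamma(v)$ of them start at $v$, then
$$\sum_v\big(2\omega(v)-\gamma(v)\big)\le\eta .$$

A source is {\em perfect} if it is regular and has exactly two outgoing edges, both good. At any other source, $2\omega(v)-\gamma(v)$ is at least each of $1$, $\out(v)-\gamma(v)$ and $\omega(v)/2$. It follows that:
\begin{itemize}
\item[(a)] at most $\eta$ sources are not perfect;
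\item[(b)] at most $\eta$ edges start at a source and are not good;
\item[(c)] at least $\kappa-2\eta$ sources are perfect.
\end{itemize}

\noindent{\bf Definition.}
A {\em $p$-bridge} of length $m\ge1$ is an edge-path $e_0,\dots,e_m$, with consecutive edges distinct, such that each of $e_0$ and $e_m$ carries a strand in position $p$ directed away from the interior of the path. Its two endpoints have the same type, so $m$ is odd. A family of bridges is {\em disjoint} if no vertex occurs more than once among their interior vertices.

\medskip
The two streams from a perfect source form a $q$-bridge of length less than $2\ell$. These bridges are disjoint. Indeed, a stream cannot repeat an interior vertex, and two streams with a common interior vertex would end in the same strand. So by (c) there is a disjoint family of at least $\kappa-2\eta$ such bridges.

\begin{lem}\label{shorten}
Given a disjoint family of at least $\kappa-d$ $t$-bridges, there are a position $t'$ and a disjoint family of at least $\kappa-2d-3\eta$ $t'$-bridges, each of which is a proper subpath of one of the given bridges.
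\end{lem}

\begin{proof}
Use an admissible ordering based at $t$, and choose $z$ and $q$ for it as above. The end edges of a $t$-bridge have height $0$ and are oriented outwards. So at some interior vertex both edges of the bridge are outgoing, and this vertex is a source. There are at most $\kappa$ sources, so at most $d$ of our bridges have more than one source in their interior. Discard these, and also those whose source is not perfect, of which there are at most $\eta$.

Take a remaining bridge, with source $v$. All its edges are oriented away from $v$, since otherwise it would contain a second source. Hence the two streams from $v$ run along the bridge, and stop no later than at its end edges. They form a $q$-bridge $e_0,\dots,e_m$ inside it.

We claim that, with at most $2\eta$ exceptional bridges, the strands in position $q$ on $e_0$ and $e_m$ are preceded by strands on $e_1$ and $e_{m-1}$ respectively. Consider $e_m$, say. The claim is clear if its stream has more than one edge. Otherwise $e_{m-1}$ and $e_m$ are the two outgoing edges at $v$. The preceding strand has position $q-1$ and height $1$, and lies on an edge $e\ne e_m$ at $v$.

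Suppose that $e\ne e_{m-1}$. Then $e$ is incoming, so its height is odd, and our strand on $e$ is minimal. Trace it back. We arrive either at a strand in position $z$ on a one-way edge, or at an edge $f$ starting at a source. In the second case, the oriented path from $f$ reaches the source $v$ without meeting another source or an edge of height $0$, so $f$ is not good. In each case the edge at which we arrive determines $v$. By (b) there are at most $u+\eta\le2\eta$ exceptions, as claimed. Discard them too.

We cannot now have $m=1$. For then one circuit would pass at $v$ from $e_0$ to $e_1$, and one from $e_1$ to $e_0$, both arriving in position $q-1$. By (W2) this would give $a_{q-1}=a_{q-1}^{-1}$, whereas $a_{q-1}$ has infinite order. So $m\ge3$, and $e_1,\dots,e_{m-1}$ is a $(q-1)$-bridge. The lemma holds with $t'=q-1$.
\end{proof}

\begin{pfof}{Theorem \ref{strict}}
Start from the family of at least $\kappa-2\eta$ bridges found above, and apply Lemma \ref{shorten} repeatedly. After $i$ steps we have at least $\kappa-(5\cdot2^i-3)\eta$ bridges. Their lengths are odd, were initially less than $2\ell$, and decrease at every step. So no bridge remains after $\ell$ steps. By Lemma \ref{oneway},
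$$\kappa\le5\cdot2^\ell\eta\le5\cdot2^\ell(1+3\ell\cdot\ell!)\,\Delta.$$
Take $\e^{-1}=5\cdot2^\ell(1+3\ell\cdot\ell!)$.
\end{pfof}

\begin{pfof}{Theorem \ref{cycles}}
The lines of $\cL$ project into a finite connected graph $\Theta$ carrying $J$. Each edge lies on only $\ell$ lines, so $\cL$ has finitely many orbits. It projects to a folded $w$-graph $\Theta'\subset\Theta$, and $M(\Theta')$ is the sum in the statement. Apply Theorem \ref{strict}, (\ref{mono}) and (\ref{kurosh}).
\end{pfof}

\section{Proof of Theorems A and B}\label{proofs}

In Theorem \ref{relative}, $S$ is conjugate to a power of a word $w$ as in \S\ref{prelim}. After enlarging $n$, we may therefore take
$$G=\G/\<\<w^n\>\>,\qquad n\ge2.$$
We begin with the Freiheitssatz. For $n\ge4$ it is a theorem of Howie \cite{Ho}, valid for arbitrary factors. We deduce the case we need from Proposition \ref{two}, using relative pictures, for which see \cite{Ho} and \cite[\S2]{HS}.

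\begin{prop}\label{FHS}
The groups $A$ and $B$ embed in $G$, and $w$ has order $n$ in $G$.
\end{prop}

\begin{proof}
Suppose that some non-trivial element of $A\cup B$ dies in $G$. Choose such an element, and a picture with that boundary label, so that the number $f\ge1$ of discs is least possible. We may assume that the picture is connected. For if a simple closed curve in a region encloses some but not all of the discs, then its label is either a smaller counterexample or is trivial, in which case the enclosed part can be erased. Also, no arc meets the discs at its two ends in the same position of $w$, since two such discs would cancel.

Regard the picture as lying on the sphere, and let $\Theta$ be the dual graph. It has a vertex for each region, an edge for each arc and a face for each disc. The boundaries of the faces, oriented so as to read $w^n$, make $\Theta$ a $w$-graph. Only the outer region is singular, since the corner labels around every other region have trivial product. Euler's formula gives $\kappa(\Theta)=f-1$, while $M(\Theta)=nf\ge2f$. This contradicts Proposition \ref{two}.

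Now suppose that $w^j=1$ in $G$ for some $j$ not divisible by $n$. Take a spherical picture with one exceptional disc labelled $w^j$, having the least number $f$ of discs over all such $j$. By the first part we may assume that it is connected. Again no arc meets two discs in the same position, because merging an ordinary disc with the exceptional one changes $j$ only by $\pm n$. The dual is a $w$-graph with no singular vertex. It has $\kappa=f-2$ and $M\ge n(f-1)+1$, which again contradicts Proposition \ref{two}.
\end{proof}

Let $H<G$ be generated by $k$ elements, let $\tH$ be its preimage in $\G$, and let $J_0<\tH$ be generated by lifts of those $k$ elements. For a line $L$, put $r_L:=w_L^n$. The kernel of $\G\to G$ is generated by the elements $r_L$, so $\tH$ is generated by these elements together with $J_0$.

\begin{lem}\label{bound}
If a full $\tH$-invariant set of lines has a finite number $N$ of orbits, then $N\le4k/\e$.
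\end{lem}

\begin{proof}
Assume $N\ge1$, and let $L_1,\dots,L_N$ represent the orbits. Each edge in a fundamental segment for $r_{L_i}$ on $L_i$ lies on a second line $gL_j$, with $g\in\tH$. Only finitely many elements $g$ are needed here. So we can choose further lines $L_{N+1},\dots,L_{N'}$ such that all these elements lie in
$$J:=\<J_0,r_{L_1},\dots,r_{L_{N'}}\>.$$
Then the $J$-translates of $L_1,\dots,L_N$ form a full set. We may assume that $L_1,\dots,L_{N'}$ lie in distinct $J$-orbits. Write $J_{L_i}=\<w_i\>$ with $w_i^{m_i}=r_{L_i}$. By Proposition \ref{FHS}, $w_i$ has order $m_i$ in $H$. Let $\Theta$ and $J=F*J_1*\cdots*J_s$ be as in (\ref{kurosh}). We first show that
\begin{equation}\label{ell2}
\kappa(\Theta)-\sum_{i=1}^{N'}\frac1{m_i}\le k-1.
\end{equation}

The argument is that of Peterson and Thom \cite[Theorem 3.2]{PT}. Let $J$ act on $\ell^2(H)$ through $H$. Given $b+s$ vectors in $\ell^2(H)$, define a cocycle $c:J\to\ell^2(H)$ as follows. The first $b$ vectors are its values on a basis of $F$. The $j$th of the remaining vectors, say $\zeta$, gives $c(g)=g\zeta-\zeta$ for $g\in J_j$. Each $J_j$ is infinite and embeds in $H$, so it fixes no non-zero vector. Thus $\ell^2(H)^{b+s}$ embeds in the space of cocycles.

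The vector $c(r_{L_i})=(1+w_i+\dots+w_i^{m_i-1})c(w_i)$ is fixed by $w_i$, so it lies in a subspace of von Neumann dimension $1/m_i$. Hence those of our cocycles that vanish on every $r_{L_i}$ form a Hilbert module of dimension at least $b+s-\sum1/m_i$. Such a cocycle is determined by its values on the $k$ generators of $J_0$, so this dimension is at most $k$. This proves (\ref{ell2}).

Now consider the $N'$ circuits in $\Theta$. If some edge carries exactly one strand, delete that edge and the circuit concerned. The graph stays connected, since the edge is traversed once by a closed path. Also $\kappa$ drops by $1$, so the left side of (\ref{ell2}) does not increase. Repeat for as long as possible. The first $N$ circuits are never deleted, and the surviving circuits form a folded $w$-graph $\Theta'$ with $M(\Theta')\ge N$. The $i$th circuit has $n/m_i$ strands in each position. So (\ref{mono}) and Theorem \ref{strict} give
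$$k-1\ge\kappa(\Theta')-\frac{M(\Theta')}n\ge\frac\e2\,\kappa(\Theta')\ge\frac\e4\,N.\qedhere$$
\end{proof}

A union of full sets is full. By Lemma \ref{bound} there is therefore a largest finite set $\cZ$ of $\tH$-orbits of lines whose union is full. It may be empty. For each finite set $\cS\supset\cZ$ of orbits, put
$$H_\cS:=\tH/\<\<r_L:L\text{ belongs to an orbit in }\cS\>\>.$$
Then $H$ is the direct limit of the groups $H_\cS$.

Let $Z$ be the subgraph of $\tH\backslash T$ consisting of all the vertices, together with the edges used by the circuits of $\cZ$. For a component $C$ of $Z$, let $Q_C$ be the fundamental group of the graph of groups $C$, modulo the relators $r_L$ from $\cZ$ whose circuits lie in $C$. All the components are finite graphs, and all but finitely many are single vertices.

\begin{lem}\label{split}
The group $H_\cS$ is a free product of a free group, the groups $Q_C$, and one finite cyclic group $\tH_L/\<r_L\>$ for each orbit in $\cS\setminus\cZ$.
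\end{lem}

\begin{proof}
If $\cS\ne\cZ$ then $\cS$ is not full, so some edge $e$ carries exactly one strand from $\cS$. This strand comes from a line $L$ whose orbit is not in $\cZ$. Deleting $e$ leaves a connected graph of groups, which contains the other circuits. The fundamental group before the deletion is the free product of the new fundamental group and a conjugate of $\tH_L$. So $\tH_L/\<r_L\>$ splits off from $H_\cS$ as a free factor.

Repeat this until only $\cZ$ remains. The edges outside $Z$ then lie on no circuit, and we obtain the stated decomposition.
\end{proof}

\begin{pfof}{Theorem \ref{relative}}
Call the non-trivial groups $Q_C$ and $\tH_L/\<r_L\>$ in Lemma \ref{split} the {\em distinguished factors} of $H_\cS$. For $\cS\subset\cS'$, each of them maps isomorphically onto a conjugate of the corresponding factor of $H_{\cS'}$. In particular it embeds in $H$.

The group $H_\cS$ acts on a tree with trivial edge stabilisers, whose non-trivial vertex stabilisers are the conjugates of the distinguished factors. Let $K_\cS$ be the image of $J_0$ in $H_\cS$. It is finitely generated, so acts cocompactly on a subtree. The epimorphisms $K_\cS\to K_{\cS'}$ satisfy the hypotheses of Lemma \ref{fold}, and their direct limit is $H$.

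Choose $\cS_0$ to minimise the quantity $m+2b$ of that lemma. Then for $\cS\supset\cS_0$ the map $K_{\cS_0}\to K_\cS$ is an isomorphism, and takes non-trivial vertex stabilisers onto vertex stabilisers. Hence $H\cong K_{\cS_0}$, and we obtain a decomposition
$$H=H_1*\cdots*H_m*F',$$
where the $H_i$ come from the vertex stabilisers and $F'$ is free. All these factors are finitely generated, since $H$ is.

Let $Q$ be a distinguished factor. Each element of $Q$ lies in $K_\cS$ once $\cS$ is large enough, because $J_0$ maps onto $H$. For large $\cS$, the group $Q\cap K_\cS$ is thus a non-trivial vertex stabiliser, and its image in $H$ is a conjugate of some $H_i$. This image does not change as $\cS$ grows, so it is the image of the whole of $Q$. Distinct distinguished factors give distinct indices $i$, since their non-trivial elements are not conjugate in any $H_\cS$. Every $H_i$ arises in this way. So there are only finitely many distinguished factors, each is finitely generated, and $H$ is their free product with $F'$.

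The vertices of $\tH\backslash T$ correspond to the double cosets $HgA$ and $HgB$. By Proposition \ref{FHS}, their groups map isomorphically onto the intersections $H\cap gAg^{-1}$ and $H\cap gBg^{-1}$. A non-trivial vertex group lies in a non-trivial $Q_C$, so (1) follows. Each $Q_C$ is the quotient, by finitely many relators, of the free product of its vertex groups $V_1,\dots,V_j$ and a finitely generated free group. This gives (3).

For (2), choose finitely generated subgroups $V_i'<V_i$ containing all the letters from $V_i$ that occur in these relators or in a finite generating set of $Q_C$. Let $Q'$ be defined by the same presentation, with $V_i'$ in place of $V_i$. Each $V_i'$ embeds in $Q'$, because it embeds in $Q_C$. Thus $Q_C$ is obtained from $Q'$ by amalgamating each $V_i$ along $V_i'$. Since $Q'$ contains a generating set of $Q_C$, the normal form theorem for amalgams gives $V_i=V_i'$.
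\end{pfof}

\begin{pfof}{Theorem \ref{main}}
Divide $\Lambda$ into two parts, each of which contributes a letter to $S$, and let $A$ and $B$ be the corresponding free products. They are torsion-free, and they are coherent by the Kurosh subgroup theorem. The word $S$ is conjugate to a cyclically reduced word of length at least $2$ in $A*B$.

Let $H<G$ be finitely generated. The intersections in Theorem \ref{relative} are finitely generated subgroups of conjugates of $A$ and $B$, so they are finitely presented. By parts (1) and (3) of that theorem, so is $H$.
\end{pfof}

\section{Factors with torsion}\label{tors}

Known results show that Theorem \ref{main} fails for finite cyclic factors. We use the following theorem of Fisher, Linton and S\'anchez-Peralta \cite{FLS}: a finitely generated virtually RFRS group of rational cohomological dimension at most $2$ is coherent if and only if its second $L^2$-Betti number vanishes.

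\begin{prop}\label{torsion}
Let $p,n\ge2$ and $q\ge3$ satisfy $\frac1p+\frac1q+\frac1n>1$. For all sufficiently large $m$, the group
$$G:=\<a,b\mid a^p,\ b^q,\ S^n\>,\qquad S:=\prod_{i=1}^m(ab)^iab^{-1},$$
is incoherent.
\end{prop}

\begin{proof}
A cyclic subword of $S$ containing two letters $b^{-1}$ occurs in only one place, and the cyclic subwords common to $S$ and $S^{-1}$ have bounded length. So pieces have length $O(m)$, whereas $S$ has length greater than $m^2$. For large $m$, the relator $S^n$ therefore satisfies the condition $C'(1/6)$ over $\Z/p*\Z/q$.

By \cite{MS}, $G$ is hyperbolic and acts geometrically on a CAT(0) cube complex. By \cite{Ag} it is virtually special, and hence virtually RFRS and virtually torsion-free. It also acts on a simply connected $C'(1/6)$ polygonal complex \cite{MS}, which is contractible. This action has two orbits of vertices, one of edges and one of faces, with stabilisers of orders $p,q,1,n$ respectively. So $G$ has virtual cohomological dimension at most $2$, and
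$$\chi(G)=\tfrac1p+\tfrac1q-1+\tfrac1n>0.$$
Hence its second $L^2$-Betti number is positive, and $G$ is incoherent.
\end{proof}

\end{document}
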